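\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Toral rank of two-stage spaces]{The toral rank of two-stage spaces\\ with generators of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halperin's toral rank conjecture is studied for spaces whose minimal Sullivan model has two stages and only generators of odd degree. For these it is known when the differential is quadratic. It is proved here when the differential of each generator is a quadratic or a quartic form, and when the differentials are decomposable forms of a common length, with no further condition on degrees. For an arbitrary differential the conjecture is not settled, but it is shown that an almost free action of a torus of rank $r$ forces the total Betti number to be at least $1.93^r$. The main step is a bound on the toral rank in terms of contractions of the differential, valid for any number of stages.
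\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The subject of this paper is the rational cohomology of a simply connected finite complex $X$ on which a torus of rank $r$ acts almost freely, that is, with finite isotropy groups. Halperin's toral rank conjecture~\cite{halperin1985} predicts that
\[
\dim H^*(X;\QQ)\ge 2^r\,.
\]
We say that $X$ is an \emph{odd two-stage space} if its minimal Sullivan model has the form $(\Lambda(U\oplus V),d)$, where $U$ and $V$ are finite dimensional and concentrated in odd degrees, $d(U)=0$, and $d(V)\subseteq\Lambda U$. Rationally, $X$ is then a principal fibration whose base and fibre are products of odd spheres. Algebraically, its model is the Koszul complex on a list of even elements of an exterior algebra.

When these elements are quadratic forms, the conjecture holds. In that case one can arrange that $V$ is dual to the centre of the homotopy Lie algebra. Allday and Puppe~\cite{alldaypuppe1986} proved that then $r\le\dim V$, and Deninger and Singhof~\cite{deningersinghof1988} that the cohomology has dimension at least $2^{\dim V}$. Jessup and Lupton~\cite{jessuplupton2004} took up the problem for general two-stage spaces. They extended the second inequality to every differential, and obtained further cases of the conjecture under restrictions on the degrees of the generators. But they also found that the first inequality can fail once longer words occur. It fails already for monomials of length four, and by an arbitrarily large amount; see Example~\ref{ex:burch}. The general bound $r\le \dim U+\dim V$ of Allday and Halperin~\cite{alldayhalperin1978} is too weak to replace it; see Example~\ref{ex:square}.

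Our first result settles the conjecture for quartic differentials, and for several other families. A \emph{form of length $e$} is an element of $\Lambda^eU$, possibly zero.

\begin{theorem}
\label{thm:cases}
Let $X$ be an odd two-stage space with an almost free action of a torus of rank $r$. One has $\dim H^*(X;\QQ)\ge 2^r$ in each of the following cases.
\begin{enumerate}
\item\label{item:quartic}
For each $v$ in some basis of $V$, the element $dv$ is a form of length two or a form of length four.
\item\label{item:decomposable}
There is an integer $e$ such that, for each $v$ in some basis of $V$, the element $dv$ is a product of $e$ elements of $U$.
\item\label{item:corank}
$r\le \dim V+\frac{9}{10}\dim U$.
\item\label{item:small}
$\dim U\le 20$.
\end{enumerate}
\end{theorem}

Parts (\ref{item:quartic}) and (\ref{item:decomposable}) are Theorems~\ref{thm:quartic} and~\ref{thm:decomposable}, and the remaining two make up Corollary~\ref{cor:corank}. We have not been able to remove the hypotheses altogether; Remark~\ref{rem:limits} explains what stands in the way. Without them we prove the conjectured inequality with a slightly smaller base; see Theorem~\ref{thm:general}.

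\begin{theorem}
\label{thm:base}
If a torus of rank $r$ acts almost freely on an odd two-stage space $X$, then
\[
\dim H^*(X;\QQ)\ge \theta^{\,r}\qquad\text{where}\quad\theta=\sqrt{2+\sqrt3}=1.9318\ldots
\]
\end{theorem}

For comparison, the general estimate due to Amann~\cite{amann2012} is $2(r+\lfloor r/3\rfloor)$. The analogue of the conjecture for free complexes over a polynomial ring holds for resolutions, by work of Walker~\cite{walker2017}, and in characteristic two, by work of VandeBogert~\cite{vandebogert2026}. Over $\QQ$ it is false for general complexes, as Iyengar and Walker~\cite{iyengarwalker2018} showed. The arguments below rely on the multiplicative structure of the model.

Both theorems rest on upper bounds for $r$ that take account of the terms of the differential beyond the quadratic ones. The simplest to state is the following one, which is Corollary~\ref{cor:rank}. It does not require the model to have two stages.

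\begin{theorem}
\label{thm:rank}
Suppose that a torus of rank $r$ acts almost freely on $X$, and that $X$ has minimal model $(\Lambda W,d)$, with $W$ finite dimensional and concentrated in odd degrees. Assume $d(W)\subseteq\Lambda^{\ge 2j}W$ for an integer $j\ge1$, and let $G\subseteq\Lambda^jW$ be spanned by the $j$-fold contractions of the length $2j$ components of the elements of $d(W)$. If $G^a\ne0$ in $\Lambda W$, then
\[
r\le\dim W-a\,.
\]
\end{theorem}

For $j=1$ this is the bound of Allday and Puppe by the dimension of the centre.

Here is the idea of the proofs. An action determines a Koszul complex over the cohomology ring of the classifying space of the torus. Its homology vanishes in degrees above $c=\dim W-r$, and this yields an ideal $J$ of $\Lambda W$ with $J^{c+1}=0$; see Section~\ref{sec:ideal}. In Section~\ref{sec:contractions} we show that many contractions of the differential lie in $J$. This forces the monomials in the differential to have many factors in a small subspace of $U$. Section~\ref{sec:weights} converts information of that kind into lower bounds for cohomology, and the pieces are put together in Section~\ref{sec:twostage}.

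\section{A nilpotent ideal}
\label{sec:ideal}

We refer to \cite{fht2001} for Sullivan algebras and to \cite[\S1.6]{brunsherzog1998} for Koszul complexes. Vector spaces are over $\QQ$. In this section and the next, $(\Lambda W,d)$ is a minimal Sullivan algebra with $W$ finite dimensional and concentrated in odd degrees. Thus $\Lambda W$ is an exterior algebra, and each $dw$ is a sum of forms of positive even length. We set
\[
R\coloneqq\QQ[t_1,\dots,t_r]\qquad\text{and}\qquad\fm\coloneqq(t_1,\dots,t_r)\,,
\]
with each $t_i$ of degree two.

\begin{definition}
\label{de:extension}
An \emph{extension of rank $r$} of $(\Lambda W,d)$ is a differential graded (dg) $R$-algebra $A=(R\otimes\Lambda W,D)$ such that $A/\fm A=(\Lambda W,d)$ and $H(A)$ is finite dimensional. Its \emph{corank} is the integer
\[
c\coloneqq\dim W-r\,.
\]
\end{definition}

If a torus of rank $r$ acts almost freely on a simply connected finite complex with minimal model $(\Lambda W,d)$, then the model of the Borel fibration is an extension of rank $r$. Conversely, every extension comes from an action on a finite complex of the same rational homotopy type; see \cite[Proposition~4.2]{halperin1985}. No other input from topology is needed. From now on we fix an extension $A$.

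\begin{definition}
\label{de:pure}
For parity reasons, each $Dw$ has only components of even word length in $W$. We name the first three:
\[
Dw=f(w)+a(w)+b(w)+\cdots
\]
with $f(w)\in\fm$, $a(w)\in R\otimes\Lambda^2W$, and $b(w)\in R\otimes\Lambda^4W$. Accordingly
\[
D=\partial+D_1+D_3+\cdots\,,
\]
where the summands are odd $R$-linear derivations, $\partial$ lowers word length by one, and $D_i$ raises it by $i$. The dg algebra $K\coloneqq(R\otimes\Lambda W,\partial)$, graded by word length, is the Koszul complex of $f$. It is the pure model associated to $A$ by Halperin~\cite{halperin1977}. We write $Z_i$ for its cycles of length $i$, and $I$ for the ideal of $R$ generated by $f(W)$.

A bar over an element of $K$ denotes its image in $K/\fm K=\Lambda W$. Thus $\ov a(w)$ and $\ov b(w)$ are the components of $dw$ of lengths two and four.
\end{definition}

\begin{lemma}
\label{lem:amplitude}
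One has $H_i(K)=0$ for $i>c$.
\end{lemma}

\begin{proof}
The map $A\to R/I$ sending $W$ to zero vanishes on the image of $D$. It is surjective on $R$, which consists of cocycles. Hence $R/I$ is a quotient of $H(A)$, and so is finite dimensional. Thus $I$ has grade $r$, and \cite[Theorem~1.6.17]{brunsherzog1998} gives $H_i(K)=0$ for $i>\dim W-r$.
\end{proof}

\begin{definition}
\label{de:J}
Let $E=(R\otimes\Lambda(e_1,\dots,e_r),\partial_E)$ be the Koszul complex with $\partial_Ee_i=t_i$, and set $\ov E\coloneqq E/IE$. Since $E$ is a free resolution of $\QQ$ and $\partial(K)\subseteq\fm K$, setting the $t_i$ and the $e_i$ equal to zero induces an isomorphism $H(K\otimes_RE)\cong\Lambda W$. The surjection $K\to R/I$ thus gives a map of algebras
\[
\zeta\colon\Lambda W\cong H(K\otimes_RE)\longrightarrow H(\ov E)=\Tor^R(R/I,\QQ)\,.
\]
We set $J\coloneqq\ker(\zeta)$.
\end{definition}

\begin{proposition}
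\label{pro:nilpotent}
One has $J^{c+1}=0$.
\end{proposition}

\begin{proof}
For $i\ge1$ consider the subcomplex
\[
\tau_iK\coloneqq Z_i\oplus K_{i+1}\oplus K_{i+2}\oplus\cdots
\]
of $K$. A product of cycles is a cycle, so $\tau_iK\cdot\tau_lK\subseteq\tau_{i+l}K$. The quotient $K/\tau_1K$ is the complex $I\hookrightarrow R$, which maps quasi-isomorphically onto $R/I$. As $E$ is a finite free complex, it follows that $J$ is the image of the map
\[
H(\tau_1K\otimes_RE)\longrightarrow H(K\otimes_RE)\cong\Lambda W\,.
\]
A product of $c+1$ elements of $J$ is therefore represented by a cycle in $\tau_{c+1}K\otimes_RE$. That complex has zero homology, because $\tau_{c+1}K$ does, by Lemma~\ref{lem:amplitude}.
\end{proof}

Elements of $J$ of small length can be recognised as follows.

\begin{lemma}
\label{lem:low}
If $z\in Z_1$, then $\ov z\in J$. If $y\in K_2$ and $\partial y\in\fm Z_1$, then $\ov y\in J$.
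\end{lemma}

\begin{proof}
The element $z$ is a cycle in $K\otimes_RE$ that represents $\ov z$ and maps to zero in $\ov E$. Write $\partial y=\sum_it_iz_i$ with $z_i\in Z_1$. Then $y-\sum_ie_iz_i$ is a cycle in $K\otimes_RE$ that represents $\ov y$ and maps to zero in $\ov E$.
\end{proof}

The next example shows the phenomenon discovered in \cite{jessuplupton2004}, and also why it does not suffice to consider the linear forms in $J$.

\begin{example}
\label{ex:burch}
Let $U$ have basis $u_0,u_1,u_2,u_3$ in degree $3$, let $V$ have basis $v',v$ in degrees $7$ and $11$, and set $dv'=0$ and $dv=u_0u_1u_2u_3$. Take $r=3$ and
\[
Du_0=0\,,\qquad Du_1=t_1^2\,,\qquad Du_2=t_1t_2\,,\qquad Du_3=t_2^2\,.
\]
The cocycles $z=t_2u_1-t_1u_2$ and $z'=t_2u_2-t_1u_3$ satisfy $zz'=D(u_1u_2u_3)$. Hence
\[
Dv'=u_0z\qquad\text{and}\qquad Dv=u_0u_1u_2u_3+v'z'+t_3^6
\]
define a differential. The ideal $I=(t_1,t_2)^2+(t_3^6)$ is $\fm$-primary, so $H(K)$ is finite dimensional; filtering by word length shows that so is $H(A)$. Thus $A$ is an extension of rank $3$, whereas $\dim V=2$. Since $\partial(u_1u_2)=-t_1z$, the product $u_1u_2$ lies in $J$, although neither factor does.

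Taking $k$ copies of all the variables other than $u_0$ gives an extension of rank $3k$ of a model with $\dim V=2k$.
\end{example}

\section{Contractions of the differential}
\label{sec:contractions}

We keep the extension $A$ and the notation of Section~\ref{sec:ideal}. Our aim is to produce elements of $J$ from the differential $d$ alone. We treat first the terms of length at most four, and then the terms of least length.

\begin{remark}
\label{rem:cycles}
A functional $\xi\in W^*$ extends to an odd $R$-linear derivation $\iota_\xi$ of $K$, the \emph{contraction} with $\xi$. We use the same notation on $\Lambda W$. Given a basis $w_1,w_2,\dots$ of $W$, we write $\iota_1,\iota_2,\dots$ for the contractions with the dual basis.

Contractions anticommute with $\partial$, so they take cycles to cycles. Hence a derivation of $K$ that sends each $w_i$ to a cycle $y_i$ sends any cycle $y$ to a sum of products of cycles, namely $\sum_iy_i\,\iota_i(y)$. Iyengar, R\"uping and Stephan use this observation for automorphisms of Koszul complexes; see the proof of \cite[Lemma~4.1]{irs2021}. We apply it to $D_1$. The components of lengths one and three of the equation $D^2w=0$ read
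\begin{equation}
\label{eq:square}
\partial a(w)=0\qquad\text{and}\qquad\partial b(w)=-\sum_ia(w_i)\,\iota_ia(w)\,.
\end{equation}
\end{remark}

\begin{lemma}
\label{lem:quartic}
Let $w\in W$ and $\xi,\eta\in W^*$.
\begin{enumerate}
\item\label{item:linear}
The linear form $\iota_\eta\ov a(w)$ lies in $J$.
\item\label{item:congruence}
If $\iota_\xi\ov a(w_i)=0$ for all $i$, then
\[
\partial\bigl(\iota_\eta\iota_\xi b(w)\bigr)\equiv\sum_i\bigl(\iota_\eta\iota_i\ov a(w)\bigr)\,\iota_\xi a(w_i)\pmod{\fm Z_1}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:square}, every contraction of $a(w)$ lies in $Z_1$. So (\ref{item:linear}) follows from Lemma~\ref{lem:low}.

The operator $\iota_\eta\iota_\xi$ commutes with $\partial$. Applying it to the second equation in \eqref{eq:square} gives
\begin{align*}
\partial\bigl(\iota_\eta\iota_\xi b(w)\bigr)
={}&\sum_i\bigl(\iota_\eta\iota_ia(w)\bigr)\,\iota_\xi a(w_i)\\
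&-\sum_i\bigl(\iota_\eta\iota_\xi a(w_i)\bigr)\,\iota_ia(w)
-\sum_i\bigl(\iota_\xi\iota_ia(w)\bigr)\,\iota_\eta a(w_i)\,.
\end{align*}
Each term is an element of $R$ times an element of $Z_1$. By the hypothesis on $\xi$, the coefficients in the last two sums lie in $\fm$. This proves (\ref{item:congruence}).
\end{proof}

When $d$ has no quadratic part, Lemmas~\ref{lem:low} and~\ref{lem:quartic} show that all twofold contractions of its quartic part lie in $J$. This is an instance of a general pattern: one may contract half of the factors.

\begin{theorem}
\label{thm:half}
Assume $d(W)\subseteq\Lambda^{\ge2j}W$ for an integer $j\ge1$, and let $\alpha_w$ be the component of $dw$ of length $2j$. Every $j$-fold contraction of $\alpha_w$ lies in $J$.
\end{theorem}

\begin{proof}
In this proof $w$ runs over a homogeneous basis of $W$, and \emph{length} means total word length in $W$ and the $e_i$.

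Give each $e_i$ degree one, so that $A\otimes_RE$ is a commutative cochain algebra. The surjection $\pi\colon A\otimes_RE\to(\Lambda W,d)$ that kills the $t_i$ and the $e_i$ is a quasi-isomorphism. To see this, filter its kernel by polynomial degree in these variables. The filtration is finite in each degree, and its subquotients are tensor products of $(\Lambda W,d)$ with exact strands of $E$. By the lifting lemma~\cite[Lemma~12.4]{fht2001}, there is a morphism of cochain algebras $\sigma$ with $\pi\sigma=\id$.

The element $\sigma(w)$ has only components of odd length. Let $\sigma_1(w)$ be the one of length one. As $\sigma(dw)$ has no component of length zero, $\sigma_1(w)$ is a cycle in $K\otimes_RE$. It represents $w$.

Now reduce modulo $I$, to get the dg algebra
\[
B\coloneqq\ov E\otimes\Lambda W\qquad\text{with differential}\qquad\nabla=\partial_E+D_1+D_3+\cdots\,.
\]
An element of $\ov E_h\otimes\Lambda^\ell W$ has length $h+\ell$; we say that it has \emph{excess} $\ell-h$. The map $\partial_E$ lowers length by one and raises excess by one, whereas $D_i$ raises both by $i$ and vanishes on $\ov E$. In particular $B$ is the direct sum of the subcomplex $\ov E$ and the dg ideal $B^+\coloneqq\ov E\otimes\Lambda^{\ge1}W$.

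Write the image of $\sigma_1(w)$ in $B$ as $z_w+y_w$, with $z_w\in\ov E_1$ and $y_w\in R/I\otimes W$. Then $z_w$ is a cycle with class $\zeta(w)$, and $y_w\equiv w$ modulo $\fm$. Since $R/I$ is local, the $y_w$ form a basis of $R/I\otimes W$. Let $\beta_w\in B$ be the result of substituting these elements $z+y$ for the generators in $\alpha_w$. It is a $\partial_E$-cycle of length $2j$, and its class is
\begin{equation}
\label{eq:class}
[\beta_w]=(\zeta\otimes\id)\Delta(\alpha_w)\quad\text{in}\quad H(\ov E)\otimes\Lambda W\,,
\end{equation}
where $\Delta$ is the comultiplication of $\Lambda W$.

Let $x_w$ be the component in $B^+$ of the image of $\sigma(w)$. Since $\sigma$ is multiplicative and commutes with differentials, these elements have the following properties.
\begin{enumerate}
\item[(a)] $x_w\in B^+$ has only components of odd length, and that of length one is $y_w$.
\item[(b)] $\nabla x_w$ has no components of length less than $2j$, and that of length $2j$ is the component of $\beta_w$ in $B^+$.
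\end{enumerate}
We claim that the $x_w$ can be modified so that (a) and (b) persist, and in addition:
\begin{enumerate}
\item[(c)] Every component of $x_w$ of length less than $2j$ has positive excess.
\end{enumerate}

Suppose (c) fails, and let $s<2j$ be the least length in which it fails for some $w$. Then $s$ is odd and $s\ge3$. Let $g_w$ be the sum of the components of $x_w$ of length $s$ and negative excess. Consider the part of $\nabla x_w$ of length $s-1$ and excess at most zero. The maps $D_i$ do not contribute to it, for they would have to be applied to components of length less than $s$, and these have positive excess. So that part equals $\partial_Eg_w$, and it is zero by (b). We can therefore write
\[
g_w=\sum_Tc_{w,T}\,y_T\,,
\]
where $T$ runs over the nonempty subsets of the basis of $W$, the element $y_T$ is the corresponding product of the $y$'s, and $c_{w,T}$ is a cycle in $\ov E_{s-|T|}$. With $x_T$ the corresponding product of the $x$'s, replace each $x_w$ by
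\[
x_w-\sum_Tc_{w,T}\,x_T\,.
\]
This removes $g_w$ and makes no other change in lengths at most $s$, so (a) persists. It changes $\nabla x_w$ by a sum of terms $\pm c_{w,T}\nabla x_T$, and these have length at least
\[
(s-|T|)+(|T|-1)+2j>2j\,.
\]
So (b) persists as well. After finitely many such steps (c) holds.

Finally, consider the component of $\nabla x_w$ in $\ov E_j\otimes\Lambda^jW$. It has excess zero, so by (c) the maps $D_i$ do not contribute to it. Thus it is a $\partial_E$-boundary. By (b) and \eqref{eq:class}, the map $\zeta\otimes\id$ annihilates the component of $\Delta(\alpha_w)$ in $\Lambda^jW\otimes\Lambda^jW$. That component is
\begin{equation}
\label{eq:coproduct}
\sum_{i_1<\dots<i_j}\pm\,\iota_{i_1}\cdots\iota_{i_j}(\alpha_w)\otimes w_{i_1}\cdots w_{i_j}\,,
\end{equation}
so each $\iota_{i_1}\cdots\iota_{i_j}(\alpha_w)$ lies in $J$.
\end{proof}

\begin{corollary}
\label{cor:rank}
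In the situation of Theorem~\ref{thm:half}, let $G$ be the span of the $j$-fold contractions of the forms $\alpha_w$. If $G^a\ne0$, then $c\ge a$. Moreover $c\ge2$ unless $d=0$.
\end{corollary}

\begin{proof}
The first assertion holds by Theorem~\ref{thm:half} and Proposition~\ref{pro:nilpotent}. If $d\ne0$, choose $j$ so that some $\alpha_w$ is nonzero. The tensor \eqref{eq:coproduct} lies in $G\otimes\Lambda^jW$. By cocommutativity it also lies in $\Lambda^jW\otimes G$, and hence in $G\otimes G$. Multiplication takes it to $\binom{2j}{j}\alpha_w$, so $G^2\ne0$.
\end{proof}

\begin{example}
\label{ex:square}
Fix $k\ge2$. Let $U$ have a basis $u_1,u_1',\dots,u_k,u_k'$ such that the form $\omega=\sum_iu_iu_i'$ is homogeneous, and let $V=\QQ v$ with $dv=\omega^2$. By the Lefschetz property of $\omega$, the cokernel of multiplication by $\omega^2$ on $\Lambda U$ has dimension at most $4\binom{2k}{k}$. So the cohomology has dimension at most $8\binom{2k}{k}$, which is less than $2^{2k+1}$ for large $k$.

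The homotopy Lie algebra is abelian, so the bounds of Allday--Halperin and Allday--Puppe give only $r\le2k+1$, and this does not suffice for the conjecture. On the other hand $\omega$ is a sum of twofold contractions of $\omega^2$, up to a scalar, and $\omega^k\ne0$. Corollary~\ref{cor:rank} gives $r\le k+1$.
\end{example}

\section{Weights}
\label{sec:weights}

This section is independent of the previous two. Let $N$ be a finite dimensional $\mathbb{Z}/2$-graded algebra that is commutative in the graded sense. We need lower bounds for the Koszul homology of even elements of $N$ that need not be homogeneous for any finer grading.

\begin{definition}
For a list $\boldsymbol\alpha=\alpha_1,\dots,\alpha_m$ of even elements of $N$, set
\[
h(\boldsymbol\alpha;N)\coloneqq2^{-m}\dim H\bigl(N\otimes\Lambda(v_1,\dots,v_m)\bigr)\,,
\]
where the differential is the $N$-linear derivation sending $v_i$ to $\alpha_i$.
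\end{definition}

The next lemma is the reduction step used by Jessup and Lupton in \cite[\S2]{jessuplupton2004}; they credit it to Halperin's argument for homogeneous spaces.

\begin{lemma}
\label{lem:monotone}
If each $\alpha_i$ lies in the ideal generated by a list $\boldsymbol\beta$ of even elements, then $h(\boldsymbol\alpha;N)\ge h(\boldsymbol\beta;N)$.
\end{lemma}

\begin{proof}
Appending an element to a list replaces the complex by the cone of an endomorphism, and so at most doubles the dimension of its homology. Thus $h(\boldsymbol\alpha;N)\ge h(\boldsymbol\alpha,\boldsymbol\beta;N)$. If the element appended lies in the ideal generated by the list, then it is a boundary, the endomorphism is null-homotopic, and the dimension exactly doubles. Thus $h(\boldsymbol\alpha,\boldsymbol\beta;N)=h(\boldsymbol\beta;N)$.
\end{proof}

In the result below the $\gamma_i$ are arbitrary odd elements, and repetitions are allowed. The trace estimate that ends its proof is the method of Deninger and Singhof~\cite{deningersinghof1988}; see also Tirao~\cite{tirao2000}.

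\begin{proposition}
\label{pro:weights}
Let $\gamma_1,\dots,\gamma_q$ be odd elements of $N$, and assign to $\gamma_i$ a weight $\mu_i\in[0,1]$. If each $\alpha_i$ lies in the ideal generated by the products
\[
\gamma_T=\prod_{i\in T}\gamma_i\qquad\text{with}\qquad\sum_{i\in T}\mu_i=1\,,
\]
then there is an inequality
\[
h(\boldsymbol\alpha;N)\ge\dim N\cdot\prod_{i=1}^q\cos\frac{\pi\mu_i}{2}\,.
\]
\end{proposition}

\begin{proof}
Write each $\alpha_i$ as a sum of terms $\gamma_Ty$, where $T$ has weight one and $y$ has the parity of $|T|$. Add the odd coefficients $y$ to the list of $\gamma$'s, with weight zero; this does not change the asserted bound. The $\alpha_i$ then lie in the ideal generated by the $\gamma_T$, where $T$ runs over the collection $\mathcal T$ of sets of weight one and even cardinality. By Lemma~\ref{lem:monotone} we may assume that $\boldsymbol\alpha$ is the list $(\gamma_T)_{T\in\mathcal T}$.

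Let $L\coloneqq\Lambda(z_1,\dots,z_q)$ be an exterior algebra on new odd variables. For $\lambda\in\QQ$ consider the Koszul complex over $N\otimes L$ on the elements
\[
\prod_{i\in T}(\gamma_i+\lambda z_i)\qquad\text{for }T\in\mathcal T\,.
\]
For $\lambda=0$ it is the tensor product of the given complex with $L$. For $\lambda\ne0$ the assignment $z_i\mapsto\gamma_i+\lambda z_i$ defines an automorphism of the $N$-algebra $N\otimes L$. Hence the complex is then isomorphic to the tensor product of $N$ with the Koszul complex $C$ over $L$ on the monomials $z_T$. The rank of the differential at $\lambda=0$ is at most its rank at a general $\lambda$. Therefore
\[
2^q\,h(\boldsymbol\alpha;N)\ge\dim N\cdot2^{-|\mathcal T|}\dim H(C)\,.
\]

Let $v_T$ be the generator of $C$ with boundary $z_T$. Since each $T$ has even cardinality and weight one, the formulas
\[
z_i\mapsto-\exp(\pi\sqrt{-1}\,\mu_i)\,z_i\qquad\text{and}\qquad v_T\mapsto-v_T
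\]
define an automorphism of the dg algebra $\CC\otimes C$. Its eigenvalues have absolute value one, and its supertraces on the complex and on its homology agree. Thus
\[
\dim H(C)\ge2^{|\mathcal T|}\prod_i\bigl|1+\exp(\pi\sqrt{-1}\,\mu_i)\bigr|
=2^{|\mathcal T|+q}\prod_i\cos\frac{\pi\mu_i}{2}\,.
\]
Combining the two inequalities completes the proof.
\end{proof}

\section{Two-stage models}
\label{sec:twostage}

For the rest of the paper $W=U\oplus V$, with $d(U)=0$ and $d(V)\subseteq\Lambda U$, and we fix an extension of rank $r$. We set
\[
n\coloneqq\dim U\,,\qquad m\coloneqq\dim V\,,\qquad H\coloneqq H(\Lambda W,d)\,,
\]
so that $r=m+n-c$. For a subspace $Y$ of $\Lambda U$, we write $(Y)$ for the ideal it generates. The model is the Koszul complex over $\Lambda U$ on the elements $dv$, for $v$ in a basis of $V$. So any system of weights to which Proposition~\ref{pro:weights} applies gives
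\begin{equation}
\label{eq:bound}
\dim H\ge2^{m+n}\prod_i\cos\frac{\pi\mu_i}{2}\,.
\end{equation}
To prove that $\dim H\ge2^r$ it suffices to find weights for which the product is at least $2^{-c}$. Only parity matters here, so the subspaces and substitutions below need not respect degrees.

\begin{theorem}
\label{thm:decomposable}
Suppose that for each $v$ in a basis of $V$ the element $dv$ is a product of $2j$ elements of $U$. Then $\dim H\ge2^r$.
\end{theorem}

\begin{proof}
For each basis element $v$ with $dv\ne0$, let $U_v\subseteq U$ be the span of the factors of $dv$; it has dimension $2j$. If $Y\subseteq U_v$ has dimension $j$, then the product of a basis of $Y$ is a $j$-fold contraction of $dv$. By Theorem~\ref{thm:half} it lies in $J$.

Choose as many subspaces $Y_1,\dots,Y_a$ of this kind as possible subject to their sum $U_0$ being direct. The product of the corresponding elements of $J$ is nonzero, so $a\le c$, and $\dim U_0\le jc$. By maximality, $\dim(U_v\cap U_0)\ge j+1$ for each $v$. Hence every $dv$ lies in $(U_0)^{j+1}$.

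Give each element of a basis of $U_0$ the weight $1/(j+1)$. Since
\[
\Bigl(\cos\frac{\pi}{2j+2}\Bigr)^j\ge1-\frac{j\pi^2}{8(j+1)^2}\ge1-\frac{\pi^2}{32}>\frac12\,,
\]
the product in \eqref{eq:bound} is at least $2^{-c}$.
\end{proof}

For a general differential, the quartic terms can be controlled after a nonlinear change of generators.

\begin{proposition}
\label{pro:normalform}
There exist a decomposition $U=P\oplus Q_0\oplus Q_1$ and a subspace $\wt P\subseteq U\oplus\Lambda^3U$, projecting isomorphically onto $P$, with the following properties.
\begin{enumerate}
\item\label{item:size}
$\dim P=s$ and $\dim Q_0=2\rho$, where $s+\rho\le c$.
\item\label{item:ideal}
$d(V)\subseteq\fb+\Lambda^{\ge6}U$, where
\[
\fb\coloneqq(\wt P)^2+(\wt P)(Q_0)^2+(Q_0)^3\,.
\]
\item\label{item:homogeneous}
If $dv$ is a form of length two or four for each $v$ in some basis of $V$, then $d(V)\subseteq\fb$.
\end{enumerate}
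\end{proposition}

\begin{proof}
Let $v$ run over a basis of $V$, which in the situation of (\ref{item:homogeneous}) we take to be the given one. Let $P$ be the span of the contractions of the quadratic forms $\ov a(v)$. Then $\ov a(v)\in\Lambda^2P$, and $P\subseteq J$ by Lemma~\ref{lem:quartic}(\ref{item:linear}). Choose a complement $Q$ of $P$ in $U$, and a basis $x_1,\dots,x_s$ of $P$. Extend the latter to a basis of $W$ using bases of $Q$ and $V$. We view $Q^*$ as the space of functionals on $W$ that vanish on $P\oplus V$. Its elements satisfy the hypothesis on $\xi$ in Lemma~\ref{lem:quartic}(\ref{item:congruence}). Write
\[
\ov b(v)\equiv\delta_v+\sum_{l=1}^sx_l\,\gamma_{v,l}\pmod{(P)^2}
\qquad\text{with }\delta_v\in\Lambda^4Q\text{ and }\gamma_{v,l}\in\Lambda^3Q\,.
\]

For $\xi,\eta\in Q^*$ the right-hand side in Lemma~\ref{lem:quartic}(\ref{item:congruence}) is zero. So $\iota_\eta\iota_\xi\ov b(v)$ lies in $J$, by Lemma~\ref{lem:low}. Since $P\subseteq J$, we get
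\begin{equation}
\label{eq:delta}
\iota_\eta\iota_\xi\delta_v\in J\qquad\text{for all }\xi,\eta\in Q^*\,.
\end{equation}

Next let $M$ be the matrix with rows indexed by the pairs $(v,l)$, columns indexed by $i=1,\dots,s$, and entries
\[
M_{(v,l),i}\coloneqq\iota_l\iota_i\ov a(v)\,.
\]
By the definition of $P$ its columns are linearly independent, so it has a left inverse $M'$. View $\gamma=(\gamma_{v,l})$ as a column vector, and set
\[
\gamma^0\coloneqq M'\gamma\qquad\text{and}\qquad\gamma'\coloneqq(1-MM')\gamma\,.
\]
Each row $\lambda$ of $1-MM'$ satisfies $\lambda M=0$. For $\xi\in Q^*$, Lemma~\ref{lem:quartic}(\ref{item:congruence}) therefore gives
\[
\partial\Bigl(\sum_{v,l}\lambda_{v,l}\,\iota_l\iota_\xi b(v)\Bigr)\equiv\sum_{i=1}^s(\lambda M)_i\,\iota_\xi a(x_i)=0\pmod{\fm Z_1}\,.
\]
As $\iota_l\iota_\xi\ov b(v)\equiv-\iota_\xi\gamma_{v,l}$ modulo $(P)$, it follows from Lemma~\ref{lem:low} that
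\begin{equation}
\label{eq:gamma}
\iota_\xi\gamma'_{v,l}\in J\qquad\text{for all }\xi\in Q^*\,.
\end{equation}

Set $\wt x_i\coloneqq x_i-\gamma^0_i$, and let $\wt P$ be the span of these elements. Substituting $x_i=\wt x_i+\gamma_i^0$ in
\[
\ov a(v)=\frac12\sum_{i,l}M_{(v,l),i}\,x_ix_l
\]
produces an element of $(\wt P)^2$, the cross term $-\sum_l\wt x_l\,(M\gamma^0)_{v,l}$, and a form of length six. Hence
\begin{equation}
\label{eq:normal}
dv\equiv\delta_v+\sum_{l=1}^s\wt x_l\,\gamma'_{v,l}\pmod{(\wt P)^2+\Lambda^{\ge6}U}\,.
\end{equation}

It remains to find $Q_0$. For this we use the exterior version of Flanders' argument on spaces of matrices of bounded rank~\cite{flanders1962}. Let $\rho$ be the largest integer such that $g^\rho\ne0$ for some $g$ in $J\cap\Lambda^2Q$, and fix such a $g$. As $x_1\cdots x_s\,g^\rho\ne0$, Proposition~\ref{pro:nilpotent} yields $s+\rho\le c$. The form $g$ has rank $2\rho$, so $g^\rho$ is the product of a basis of a subspace $Q_0\subseteq Q$ of dimension $2\rho$. Let $Q_1$ be a complement of $Q_0$ in $Q$. This gives (\ref{item:size}).

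For $g'$ in $J\cap\Lambda^2Q$ one has $(g+\lambda g')^{\rho+1}=0$ for all $\lambda\in\QQ$. The coefficient of $\lambda$ shows that $g^\rho g'=0$, so $g'\in(Q_0)$. Thus the forms in \eqref{eq:delta} and \eqref{eq:gamma} lie in $(Q_0)$.

Expand $\delta_v$ in a basis adapted to $Q_0\oplus Q_1$. If some monomial in it had two factors from $Q_1$, then contracting the other two would give a form outside $(Q_0)$. So $\delta_v\in(Q_0)^3$. In the same way $\gamma'_{v,l}\in(Q_0)^2$. Now (\ref{item:ideal}) follows from \eqref{eq:normal}.

In the situation of (\ref{item:homogeneous}), the rows $(v,l)$ of $M$ with $dv$ of length four are zero, so we can choose $M'$ to vanish on those coordinates. The other entries of $\gamma$ are zero. Thus $\gamma^0=0$ and $\wt P=P$, and \eqref{eq:normal} holds modulo $(P)^2$.
\end{proof}

\begin{theorem}
\label{thm:quartic}
If $dv$ is a form of length two or four for each $v$ in some basis of $V$, then $\dim H\ge2^r$.
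\end{theorem}

\begin{proof}
We use the notation of Proposition~\ref{pro:normalform}. List a basis of $\wt P$ twice, once with weight $1/2$ and once with weight $1/3$, and list a basis of $Q_0$ with weight $1/3$. The ideal $\fb$ is generated by products of weight one, and it contains $d(V)$. The product in \eqref{eq:bound} is
\[
\Bigl(\frac{1}{\sqrt2}\cdot\frac{\sqrt3}{2}\Bigr)^s\Bigl(\frac34\Bigr)^\rho\ge2^{-s-\rho}\ge2^{-c}\,.\qedhere
\]
\end{proof}

Recall that $\theta=\sqrt{2+\sqrt3}=2\cos(\pi/12)$.

\begin{theorem}
\label{thm:general}
With $s$ and $\rho$ as in Proposition~\ref{pro:normalform}, there are inequalities
\[
\dim H\ \ge\ 2^{m}\,2^{s/2}\,3^{\rho}\,\theta^{\,n-s-2\rho}\ \ge\ 2^m\,\theta^{\,r-m}\ \ge\ \theta^{\,r}\,.
\]
\end{theorem}

\begin{proof}
Bases of $\wt P$, $Q_0$ and $Q_1$ together generate $\Lambda U$ freely, and $\Lambda^{\ge6}U$ is spanned by the monomials in them with at least six factors. Give the three kinds of generators the weights $1/2$, $1/3$ and $1/6$, respectively. By Proposition~\ref{pro:normalform}(\ref{item:ideal}), each $dv$ is a linear combination of monomials that have an even number of factors and lie in $\fb$ or in $\Lambda^{\ge6}U$. We check that each such monomial has a divisor of weight exactly one.

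This is clear if it has two factors from $\wt P$ or three from $Q_0$, so assume that it does not. If it lies in $\fb$, then it has one factor from $\wt P$ and two from $Q_0$. By parity it also has one from $Q_1$, and $\frac12+\frac13+\frac16=1$. Otherwise it has at least six factors, and so at least three from $Q_1$. If there is a factor from $\wt P$, take it and three from $Q_1$. If there is none, and there are $a\le2$ from $Q_0$, take these and $6-2a$ from $Q_1$.

The first inequality is now \eqref{eq:bound}. The second holds because $3\ge\theta$ and $n-s-\rho\ge n-c=r-m$. The third holds because $2\ge\theta$.
\end{proof}

\begin{corollary}
\label{cor:corank}
If $r\le m+\frac{9}{10}n$, or if $n\le20$, then $\dim H\ge2^r$.
\end{corollary}

\begin{proof}
The first hypothesis says that $n\le10c$. The number $\varepsilon\coloneqq\log_2(2/\theta)$ lies between $0.05$ and $0.051$. Theorem~\ref{thm:general} gives
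\begin{align*}
m+n-\log_2\dim H&\le\varepsilon n+\bigl(\tfrac12-\varepsilon\bigr)s+\bigl(\log_2\tfrac43-2\varepsilon\bigr)\rho\\
&\le0.51\,c+0.45\,(s+\rho)\le c\,,
\end{align*}
as required. Suppose $n\le20$. If $d=0$, then $\dim H=2^{m+n}\ge2^r$. Otherwise $c\ge2$, by Corollary~\ref{cor:rank}, and the first hypothesis holds.
\end{proof}

\begin{remark}
\label{rem:limits}
The results above leave the conjecture open for odd two-stage spaces whose differential has general terms of length six or more. Theorem~\ref{thm:half} applies in every length. What is missing is a way to pass from the nilpotence of $J$ to a small space of linear forms. We did this for quadratic elements of $J$, through their rank, and for decomposable ones. But every cubic form has square zero, however many linear forms are needed to generate an ideal containing it.

Nor do the arguments cover generators of even degree. These would become variables of the ring $R$, and the derivations $D_i$ would no longer be $R$-linear.
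\end{remark}

\end{document}
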